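\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Form Factors of the Nucleon in a Selfconsistent Chiral Model
without the Monopole Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The selfconsistent regularisation of Arias Tobe\~na and Gari leads to
nonlinear integral equations for the meson-baryon form factors, which they
solved with a monopole ansatz. We treat the equations without an ansatz for
static, degenerate $N$ and $\Delta$ with $\pi$ and magnetic $\rho$ loops.
They are equivalent to radial field equations in five dimensions. We prove
that for all positive coupling constants there is a solution with positive,
exponentially falling form factors. Every regular solution lies between two
optimal bounds which depend only on $m_\pi$ and $m_\rho$. If the equations
are imposed at $Q^2=0$ as well, $g_A$ and $\kappa^{iv}$ cease to be input,
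and we prove $(1+\kappa^{iv})/g_A\ge\sqrt6\,M/m_\rho$. A variational estimate
gives $3.5$ for this ratio (experiment: $3.69$) and $0.74$ fm$^2$ for the
squared isovector magnetic radius.
\end{abstract}

Form factors show how the charge, magnetisation and spin of the nucleon are
distributed. At low momentum transfer much of this structure is due to the
meson cloud, and one would like to know how much of it the meson dynamics
fixes alone. Lattice QCD now computes the electromagnetic form factors
numerically \cite{lattice}. The precise hadronic descriptions need nucleon
data as input:
\begin{itemize}
\item Dispersion theory takes the two-pion continuum from $\pi N$
scattering \cite{Hof}. Its chiral version uses the measured moments and
radii to fix the remaining constants \cite{AW}.
\item The latest Gari-Kr\"umpelmann model includes two-meson continua and
fits seven parameters \cite{KLM}.
\end{itemize}
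Arias Tobe\~na and Gari \cite{AG} applied the selfconsistent scheme of
ref.~\cite{FG} to Schwinger's model \cite{Sch}. Each dressed vertex has to
reproduce itself under one-loop corrections, so no cutoff is introduced. They
took $g_A$ and $\kappa^{iv}$ from experiment and assumed monopole form
factors. Whether the equations themselves have a solution, and whether they
really fix a scale, was left open. We know of no later work that settles this.

The aim of this paper is to answer both questions for the $\pi$ and magnetic
$\rho$ vertices, and to remove the baryon coupling constants from the input.
Several ingredients have a history. Vertex corrections sum to classical
hedgehog equations at large $N_c$ \cite{DHM}, and soliton models obtain
nucleon properties from meson parameters \cite{MKW}. Rapidly falling form
factors were expected from bootstrap equations long ago \cite{boot}. Quadratic
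field equations that derive from an action have a variational existence theory
\cite{NP}. Uniqueness is known for two limiting cases of our system, by
Kwong's theorem \cite{Kwong} and a recent theorem of Chen and Wang \cite{CW},
who also show that these solutions are superpositions of Gaussians. Our
theorems cover the coupled system with both the $\pi\pi\rho$ and the
$\rho\rho\rho$ interaction and with separate $NN$, $N\Delta$ and
$\Delta\Delta$ form factors. They do not need an action.

Ref.~\cite{AG} does not print its loop kernels, so we derive them in the
following model. The baryons are static and degenerate. The loops contain the
pion and the magnetically coupled $\rho$. We omit loops with the charge
coupling of the $\rho$, which is smaller by a factor $1/N_c$, and loops with
the $A_1$, which ref.~\cite{AG} found to be generally small. All exact
statements below refer to this model.

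The interactions ${\cal L}_{\pi\pi\rho}$ and ${\cal L}_{\rho\rho\rho}$ give,
with $g=g_\rho$, the energy
\begin{equation}
H_3=g\int d^3x\,\bigl[\partial_i\vec\pi\cdot(\vec\rho_i\times\vec\pi)
+\partial_i\vec\rho_j\cdot(\vec\rho_i\times\vec\rho_j)\bigr].
\end{equation}
The baryons couple through $-\int d^3x\,(J^a\pi^a+J^a_i\rho^a_i)$, with
\begin{equation}\label{src}
J^a=\sum_b c_{\pi b}\,X_b^{ja}x_j\,\sigma_{\pi b}(r),\qquad
J_i^a=\sum_b c_{\rho b}\,\epsilon_{ijk}X_b^{ja}x_k\,\sigma_{\rho b}(r).
\end{equation}
Here $b=NN,N\Delta,\Delta\Delta$. Each $X_b^{ja}$ is a spin matrix times the
same matrix in isospin: $\sigma^j\tau^a$ for $NN$, $S^jT^a+{\rm h.c.}$ for
$N\Delta$, and the spin-3/2 analogue for $\Delta\Delta$. The pointlike
$NN\pi\rho$ vertex does not contribute, because its loop with one of these
sources is odd in the loop momentum.

Two identities lead to five dimensions. The first is
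$\nabla^2(x_jf)=x_j(f''+4f'/r)$, where the bracket is the radial Laplacian
$\nabla_5^2f$ of $\mathbb R^5$. The second is that the $p$-wave kernel
$3j_1(Qr)/Qr$ is the angular average of a plane wave in $\mathbb R^5$. We write
$\int f$ for the integral over $\mathbb R^5$ and normalise $\int\sigma=1$.
Up to a common factor the $c>0$ are then the coupling constants, and the form
factor of each vertex is
\begin{equation}\label{FF}
F(Q^2)=\int\sigma\,\frac{3j_1(Qr)}{Qr}=1-\frac{Q^2}{\Lambda^2}+\dots,
\qquad \frac1{\Lambda^2}=\frac1{10}\int r^2\sigma .
\end{equation}
Thus $\Lambda$ is the scale of the monopole with the same slope. As in
ref.~\cite{AG}, vector dominance gives
\begin{equation}\label{VMD}
G_M^{iv}=(1+\kappa^{iv})\frac{m_\rho^2}{m_\rho^2+Q^2}\,F_{NN\rho},
\qquad G_M^n=G_M^p-G_M^{iv}.
\end{equation}
Put $G_\nu=(-\nabla_5^2+\nu^2)^{-1}$. The static meson fields have the form
(\ref{src}), with the densities replaced by
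\begin{equation}
v_b=G_{m_\pi}\sigma_{\pi b},\qquad u_b=G_{m_\rho}\sigma_{\rho b}.
\end{equation}

There are two kinds of one-loop contribution.

i) In the triangle graph $T$ the external meson couples to the mesons in
flight. For one order of the two baryon vertices, the time orderings add up to
\[
\frac1{4\omega\omega'}\Bigl[\frac1{\omega\omega'}
+\frac1{\omega(\omega+\omega')}+\frac1{\omega'(\omega+\omega')}\Bigr]
=\frac1{2\omega^2\omega'^2}.
\]
This is half the product of two static propagators. Hence $T$ is minus the
functional derivative of $H_3$, evaluated on the static fields with symmetrised
operator products. Since $\partial_i\vec\rho_i=0$,
\[
\vec T=2g\,\vec\rho_i\times\partial_i\vec\pi,\qquad
\vec T_l=g\,\bigl[-\vec\pi\times\partial_l\vec\pi
+2\vec\rho_i\times\partial_i\vec\rho_l
-\vec\rho_j\times\partial_l\vec\rho_j\bigr].
\]
Define $(X\circ X')^{la}=-\frac14\epsilon_{ljk}\epsilon_{ade}\{X^{jd},X'^{ke}\}$.
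The part of $\frac12\epsilon_{ade}\{X^{jd},X'^{ke}\}$ antisymmetric in $j,k$
is $-\epsilon_{jkl}(X\circ X')^{la}$. Radial derivatives drop out of this
part, and the three terms of $\vec T_l$ give the coefficients $1,2,1$:
\begin{equation}\label{T}
\begin{split}
T^a&=4g\sum_{b,b'}(X_b\circ X_{b'})^{ja}x_j\;c_{\rho b}c_{\pi b'}u_bv_{b'},\\
T^a_i&=g\sum_{b,b'}\epsilon_{ijk}(X_b\circ X_{b'})^{ja}x_k\,
\bigl(c_{\pi b}c_{\pi b'}v_bv_{b'}+3c_{\rho b}c_{\rho b'}u_bu_{b'}\bigr).
\end{split}
\end{equation}
The symmetric part gives multipoles which are not among the vertices
(\ref{src}), and we project it out. It vanishes when the three transitions
share their form factors.

In $X_b\circ X_{b'}$ the spin product and the isospin product give the same
purely imaginary recoupling factor. So $X_b\circ X_{b'}$ is a combination of
the $X$ with nonnegative coefficients. For the nucleon alone $X\circ X=2X$. As
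a check, a point source in (\ref{T}) gives the known nonanalytic term
$-g_A^2Mm_\pi/4\pi f_\pi^2$ of $\kappa^{iv}$ \cite{CP}.

ii) In the loop $L$ the external meson couples to the baryon. Together with
the wave function terms $R$, it changes a vertex operator $\Gamma$ by
$-P\Gamma$, where
\[
P\Gamma=\sum_{\rm mesons}\int\frac{d^3k}{(2\pi)^3\,4\omega^3}\,
[J^\dagger(\mathbf k),[J(\mathbf k),\Gamma]] .
\]
On the span of the $X_b$ this is a $3\times3$ matrix. It does not depend on $Q$
or on the external meson. It is positive definite in the trace product, since
no nonzero $\Gamma$ in the span commutes with all the sources. Its
off-diagonal elements come from $-J^\dagger\Gamma J$. They are nonpositive,
because spin and isospin give the same real factor. A positive definite matrix
with nonpositive off-diagonal elements has an inverse with nonnegative
elements.

The selfconsistency condition of ref.~\cite{AG}, $F=-T/(L+R)$, now reads
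\begin{equation}\label{SC}
J=P^{-1}T .
\end{equation}
If the coupling constants are prescribed and $F(0)=1$, it is a condition on the
shapes, and we divide each component by its value at $Q^2=0$. We return to the
condition at $Q^2=0$ in Theorem 3.

Consider first nucleons and $\rho$ mesons only. Then $\sigma_\rho\propto u^2$,
so a multiple of $u$ solves
\begin{equation}\label{LE}
(-\nabla_5^2+s^2)\varphi_s=\varphi_s^2
\end{equation}
with $s=m_\rho$. This equation has exactly one positive radial solution that
vanishes at infinity \cite{Kwong}, and $\varphi_s(r)=s^2\varphi_1(sr)$. The
function $-\varphi_1'/\varphi_1$ is positive for $r>0$, starts from zero with
positive slope and tends to 1. The form factor of the $N\rho$ system is
therefore the normalised Fourier transform of $\varphi_{m_\rho}^2$.

For the system $N,\Delta,\pi,\rho$ we obtain six coupled equations. With
$[f]=f/\int f$ they are
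\begin{equation}\label{sys}
\begin{split}
\sigma_{\pi b}&=\sum_{b',b''}w^{(1)}_{bb'b''}[u_{b'}v_{b''}],\\
\sigma_{\rho b}&=\sum_{b',b''}\bigl(w^{(2)}_{bb'b''}[v_{b'}v_{b''}]
+w^{(3)}_{bb'b''}[u_{b'}u_{b''}]\bigr).
\end{split}
\end{equation}
By i) and ii) the weights $w$ in each equation are nonnegative and add up to
one. They depend on the coupling constants and, continuously in $L^1\cap L^2$,
on the densities. We use nothing else about them.

For a positive radial function let $y_f=-f'/f$ be its decay rate. We call $f$
\emph{regular} if $y_f$ lies between two positive multiples of
$\min(m_\rho r,1)$. This describes a rounded maximum at the centre and an
exponential tail. We write $f\prec h$, and say that $f$ is narrower than $h$,
if $f/h$ is nonincreasing, that is, if $y_f\ge y_h$. Such relations may be
multiplied. If several functions are all narrower (or all wider) than $h$, so
is any positive combination of them. Every regular $\sigma$ satisfies
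\begin{equation}\label{wide}
\varphi_S^2\prec\sigma\prec\varphi_s^2
\end{equation}
for sufficiently small $s\le m_\pi$ and sufficiently large $S\ge m_\rho$.

The first part of the following lemma is the variation diminishing property of
a radial Green function \cite{Karlin}.

\medskip\noindent\textbf{Lemma 1.} \emph{(a) Let $f$ and $h>0$ be continuous
radial functions vanishing at infinity. If $f/h$ is monotone, then
$G_\nu f/G_\nu h$ is monotone in the same sense.
(b) $G_\nu\varphi_s^2\prec\varphi_s$ for $\nu\ge s$, and
$\varphi_s\prec G_\nu\varphi_s^2$ for $\nu\le s$.}

\smallskip\noindent\emph{Proof.} (a) Let $f/h$ be nonincreasing, and suppose
$G_\nu f/G_\nu h$ is smaller at $r_1$ than at some $r_2>r_1$. For $t$ between
the two values, $D=G_\nu(f-th)$ is negative at $r_1$ and positive at $r_2$. At
the minimum of $D$ on the negative interval around $r_1$ we have
$f-th=(-\nabla_5^2+\nu^2)D<0$. At the maximum on the positive interval around
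$r_2$ we have $f-th>0$. The second point lies further out, which contradicts
the monotonicity of $f/h$. For the other sense replace $f$ by $-f$.

(b) Apply (a) to $h=\varphi_s^2$ and $f=\varphi_s^2+(\nu^2-s^2)\varphi_s$, for
which $G_\nu f=\varphi_s$. \hfill$\square$

\medskip\noindent\textbf{Theorem 1.} \emph{For all positive coupling constants
the system (\ref{sys}) has a regular solution whose form factors have the form
\begin{equation}\label{mix}
F(Q^2)=\int_0^\infty e^{-\tau Q^2}\,dn(\tau)
\end{equation}
with probability measures $n$. They are positive and decreasing, and
$F(Q^2)\le Ce^{-\ell Q}$ for some $C,\ell>0$.}

\smallskip\noindent\emph{Proof.} By a mixture we mean a function
$\int e^{-\alpha r^2}d\omega(\alpha)$ with $\omega\ge0$. One regular mixture is
$\exp(-\sqrt{1+m_\rho^2r^2}\,)$. Choose $s$ and $S$ so that it obeys
(\ref{wide}), and let $\cal K$ be the set of all normalised mixtures obeying
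(\ref{wide}). This set is nonempty and convex.

For $\sigma\in\cal K$ the ratio $\sigma/\sigma(0)$ lies between
$\varphi_S^2/\varphi_S^2(0)$ and $\varphi_s^2/\varphi_s^2(0)$. Thus $\sigma(0)$
is bounded above and away from zero, the tails are uniformly small, and
$\ln\sigma$ is uniformly Lipschitz. Limits of mixtures are mixtures, by the
continuity theorem for Laplace transforms. By the Arzel\`a-Ascoli theorem
$\cal K$ is compact in $L^1\cap L^\infty$.

Insert six members of $\cal K$ on the right of (\ref{sys}). By Lemma 1 all
fields lie between $\varphi_S$ and $\varphi_s$ in the order $\prec$. Their
products, and all convex combinations of these, again obey (\ref{wide}). They
are also mixtures, because multiplication and
$G_\nu=\int_0^\infty dt\,e^{-\nu^2t}e^{t\nabla_5^2}$ both preserve mixtures.
So (\ref{sys}) is a continuous map of ${\cal K}^6$ into itself, and Schauder's
theorem gives a fixed point. Its form factors are
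\[
F(Q^2)=\int(\pi/\alpha)^{5/2}e^{-Q^2/4\alpha}\,d\omega(\alpha),
\]
which is (\ref{mix}).

The fields solve an elliptic system with polynomial nonlinearity, so they are
real analytic \cite{Morrey}. The Taylor coefficients of $\sigma$ in $r^2$ are
$(-1)^k\int\alpha^kd\omega/k!$. Hence $\int e^{\alpha\ell^2}d\omega<\infty$ for
some $\ell>0$. From $Q^2/4\alpha+\alpha\ell^2\ge\ell Q$ we get
$F\le e^{-\ell Q}\int(\pi/\alpha)^{5/2}e^{\alpha\ell^2}d\omega$. This integral
converges at small $\alpha$ as well, since $F(0)=1$. \hfill$\square$

\medskip
The exact form factors therefore cut off every power of the loop momentum. They
also differ from monopoles near the origin. At large $r$ the pion loop gives
$\sigma_\rho\ge{\rm const}\cdot e^{-2m_\pi r}/r^4$, so the series (\ref{FF})
for the $\rho$ vertex diverges beyond the two-pion threshold $|Q^2|=4m_\pi^2$.

We show next that the equations fix the scale of \emph{every} regular solution.
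We need two pairs of comparison functions. The first is the positive radial
solution of
\begin{equation}\label{plus}
(-\nabla_5^2+m_\pi^2)v_+=u_+v_+,\qquad(-\nabla_5^2+m_\rho^2)u_+=v_+^2 .
\end{equation}
Theorem 1.1 of ref.~\cite{CW} states, after rescaling, that for any positive
masses (\ref{plus}) has exactly one positive solution in $H^1(\mathbb R^5)^2$,
up to translation. The second pair consists of $u_-=\varphi_{m_\rho}$ and the
positive eigenfunction $v_-$ of
$(-\nabla_5^2+m_\pi^2)v_-={\rm const}\cdot u_-v_-$. Being a ground state,
$v_-$ is unique up to a factor.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $m_\pi\le m_\rho$. Let
$u,v\in H^2$ be positive, radial and nonincreasing, with
$(-\nabla_5^2+m_\pi^2)v=uv$ and $(-\nabla_5^2+m_\rho^2)u=\sigma$, where
$\sigma$ is continuous. Suppose $\sigma/u^2$ is nonincreasing on every interval
on which $v/u$ decreases. Then $u\prec v$.}

\smallskip\noindent\emph{Proof.} The Wronskian $W=r^4u^2(v/u)'$ vanishes at
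zero and at infinity, and
\[
W'=r^4u^2v\,\Bigl[\frac{\sigma}{u^2}-1-\frac{m_\rho^2-m_\pi^2}{u}\Bigr].
\]
On a maximal interval with $W<0$, the derivative $W'$ must be negative at some
point and positive at a later one. But the bracket is nonincreasing on such an
interval. So $W\ge0$. \hfill$\square$

\medskip\noindent\textbf{Theorem 2.} \emph{Whatever the coupling constants,
every regular solution of (\ref{sys}) satisfies, for all $b$,
\begin{equation}\label{band}
u_-v_-\prec\sigma_{\pi b}\prec u_+v_+,\qquad
u_-^2\prec\sigma_{\rho b}\prec v_+^2 .
\end{equation}
Each Taylor coefficient of each form factor, and in particular each $\Lambda$,
lies between those of the two normalised bounds. No narrower bounds hold for
all coupling constants.}

\smallskip\noindent\emph{Proof.} Let $u\vee v$ and $u\wedge v$ be the functions
equal to one at the origin whose decay rates are $\min(y_u,y_v)$ and
$\max(y_u,y_v)$. Choose $s$ and $S$ so that (\ref{wide}) holds for all
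densities of the solution. Start from $v^{(0)}=u^{(0)}\propto\varphi_s$ and
iterate
\[
v^{(n+1)}\propto G_{m_\pi}\bigl(u^{(n)}v^{(n)}\bigr),\qquad
u^{(n+1)}\propto G_{m_\rho}\bigl((u^{(n)}\vee v^{(n)})^2\bigr),
\]
normalising each function to one at the origin. By Lemma 1(b) the first step
narrows both functions. By Lemma 1(a) the iteration preserves $\prec$, so every
later step narrows them too.

Lemma 1 also gives $v_b\prec v^{(0)}$ and $u_b\prec u^{(0)}$. If
$v_b\prec v^{(n)}$ and $u_b\prec u^{(n)}$ for all $b$, then (\ref{sys}) gives
\begin{equation}\label{ind}
\sigma_{\pi b}\prec u^{(n)}v^{(n)},\qquad
\sigma_{\rho b}\prec(u^{(n)}\vee v^{(n)})^2 .
\end{equation}
Applying the Green functions gives the same hypothesis for $n+1$. So
(\ref{ind}) holds for all $n$.

The decay rates of $u^{(n)}$ and $v^{(n)}$ increase with $n$ and are bounded by
those of the solution. Hence the rates converge, and with them $u^{(n)}$,
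$v^{(n)}$ and $u^{(n)}\vee v^{(n)}$. All these functions are dominated by
$\varphi_s/\varphi_s(0)$. The positive limits $u,v$ therefore form a fixed
point of the iteration. After multiplying $u$ by a constant we are in the
situation of Lemma 2, with $\sigma\propto(u\vee v)^2$. Where $v/u$ decreases we
have $u\vee v\propto u$, so the lemma applies and $u\prec v$. Then
$u\vee v\propto v$ everywhere, and multiples of $u,v$ solve (\ref{plus}). By
the theorem of Chen and Wang they are $u_+,v_+$. The upper bounds follow from
(\ref{ind}).

For the lower bounds start from $\varphi_S$, use $\wedge$ and reverse all
orderings. The iterates now widen, and they are dominated by the fields of the
solution. In the limit $\sigma\propto(u\wedge v)^2$. Where $v/u$ decreases,
$\sigma/u^2\propto(v/u)^2$ decreases too, so Lemma 2 gives $u\prec v$ again.
Now $\sigma\propto u^2$. Kwong's theorem gives $u\propto u_-$, and then
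$v\propto v_-$.

Two normalised densities ordered by $\prec$ cross once, so all their moments
are ordered. By (\ref{FF}) this orders the Taylor coefficients.

Finally, multiply all $c_{\rho b}$ by a common factor. The densities obeying
(\ref{band}) form a compact set, so the weights $w^{(3)}$ tend to zero when the
factor tends to zero, and the weights $w^{(2)}$ tend to zero when it tends to
infinity. Every limit of solutions solves (\ref{sys}) with those weights
absent. For such a solution we can repeat both iterations with $(v^{(n)})^2$ as
the $\rho$ source in the first case, and with $(u^{(n)})^2$ in the second. In
each case the two iterations have the same limit, by the two uniqueness
theorems. Thus the solutions converge to the upper and to the lower bounds,
respectively. \hfill$\square$

\medskip
An explicit consequence is a ceiling on all six scales. Multiplying (\ref{LE})
by $\varphi_s$ and by $r\varphi_s'$ and integrating gives
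$\int|\nabla\varphi_s|^2=5s^2\int\varphi_s^2$. The uncertainty relation in five
dimensions then gives $\int r^2[\varphi_s^2]\ge5/(4s^2)$. Since $u_-\prec v_-$,
\begin{equation}
\Lambda^2\le8m_\rho^2
\end{equation}
for every vertex. No choice of couplings makes a selfconsistent vertex approach
a point.

So far the coupling constants were input. We now impose (\ref{SC}) at $Q^2=0$
as well, for a single operator $X$ with $X\circ X=\eta X$, $\eta>0$. This is
the case for the nucleon alone. It is also the case for $N$ and $\Delta$ with
the quark model coupling ratios of ref.~\cite{AG}, if the equations are
projected on that combination of the $X_b$. The projection amounts to a common
form factor for the three transitions. The corresponding scales in
ref.~\cite{AG} agree within $5\%$.

The usual vertices have $c_\pi\propto g_A/2f_\pi$ and
$c_\rho\propto g(1+\kappa^{iv})/4M$. With the KSFR relation
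$m_\rho^2=2g^2f_\pi^2$ this means
\begin{equation}\label{ratio}
\frac{1+\kappa^{iv}}{g_A}=\frac{2\sqrt2\,M}{m_\rho}\,\frac{c_\rho}{c_\pi}.
\end{equation}

\medskip\noindent\textbf{Theorem 3.} \emph{For a single operator,
eq.~(\ref{SC}) at all $Q^2\ge0$ is equivalent to
\begin{equation}\label{UV}
(-\nabla_5^2+m_\pi^2)V=UV,\qquad
(-\nabla_5^2+m_\rho^2)U=V^2+\tfrac34U^2 ,
\end{equation}
with $\sigma_\pi=[UV]$ and $\sigma_\rho=[V^2+\frac34U^2]$. For
$0<m_\pi<m_\rho$ there is a positive solution with the properties stated in
Theorems 1 and 2. Every positive solution has}
\begin{equation}\label{mu}
\frac{1+\kappa^{iv}}{g_A}=\frac{\sqrt2\,M}{m_\rho}\,
\frac{\int(V^2+\frac34U^2)}{\int UV}\ \ge\ \frac{\sqrt6\,M}{m_\rho}\simeq2.97 .
\end{equation}

\smallskip\noindent\emph{Proof.} Now $P$ is one positive number, common to both
vertices. By (\ref{T}),
\[
Pc_\pi\sigma_\pi=4g\eta\,c_\pi c_\rho\,uv,\qquad
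Pc_\rho\sigma_\rho=g\eta\,(c_\pi^2v^2+3c_\rho^2u^2).
\]
The substitution $V=2g\eta c_\pi v/P$, $U=4g\eta c_\rho u/P$ gives (\ref{UV}).
Conversely, a positive solution of (\ref{UV}) gives
\[
c_\pi=\frac{P}{2g\eta}\int UV,\qquad
c_\rho=\frac{P}{4g\eta}\int\bigl(V^2+\tfrac34U^2\bigr).
\]
Since $P$ is quadratic in the $c$, its definition becomes $P=P_0P^2$ with
$P_0>0$, and this fixes $P$. The ratio of the two couplings, inserted in
(\ref{ratio}), gives the equality in (\ref{mu}). The inequality follows from
$V^2+\frac34U^2\ge\sqrt3\,UV$.

For existence, apply the proof of Theorem 1 to
\[
\sigma_\pi=[uv],\qquad\sigma_\rho=(1-\theta)[v^2]+\theta[u^2],\qquad
\theta=\min\Bigl(1,\frac{3\int u^2}{4\int uv}\Bigr).
\]
Suppose the fixed point had $\theta=1$. Subtracting $\int u\sigma_\pi$ from
$\int v\sigma_\rho$ would give
\[
\Bigl(\frac1{\int u^2}-\frac1{\int uv}\Bigr)\int u^2v
=(m_\rho^2-m_\pi^2)\int uv>0 .
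\]
Then $\int u^2<\int uv$, which contradicts $\theta=1$. So $\theta<1$, and
$U=u/\int uv$, $V^2=(1-\theta)[v^2]/\int uv$ solve (\ref{UV}). \hfill$\square$

\medskip
Eq.~(\ref{UV}) contains only the two meson masses. The constants $g_A$,
$\kappa^{iv}$, $f_\pi$ and $g_\rho$ have dropped out of the form factors. So
have $\eta$ and $P$, which affect only the common size of the couplings.

The axial form factor follows as well. Without $A_1$ loops, the $NNA_1$ vertex
is generated by the coupling $\vec\rho_i\cdot(\vec\pi\times\vec A_{1i})$ of
ref.~\cite{AG}. By i) its source is proportional to
$(r^2\delta_{ij}-x_ix_j)X^{ja}\sigma_\pi$. For $\mathbf Q$ along the third
axis, the transverse component is the Fourier transform of
$(x_2^2+x_3^2)\sigma_\pi$. The two terms give $F_{NN\pi}$ and
$d(QF_{NN\pi})/dQ$ with a common factor. Therefore
\begin{equation}\label{ax}
F_{NNA_1}=\frac{d}{dQ^2}\bigl(Q^2F_{NN\pi}\bigr),\qquad
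\langle r_A^2\rangle=\frac6{m_{A_1}^2}+\frac{12}{\Lambda_{NN\pi}^2},
\end{equation}
where the second relation uses $A_1$ dominance of $G_A$.

To compare with experiment we estimate the solution of (\ref{UV})
variationally. Unlike the theorems, this step is an approximation without a
proven error bound. Eq.~(\ref{UV}) makes
\[
\int_0^\infty r^4dr\,\bigl[V'^2+m_\pi^2V^2+\tfrac12(U'^2+m_\rho^2U^2)
-UV^2-\tfrac14U^3\bigr]
\]
stationary. We set $m_\rho=1$, $m_\pi=0.18$, and take $U=Be^{-\gamma r}$ and
$V=A\,p(r)/r^3$, where
\[
p=(1+m_\pi r)e^{-m_\pi r}
-\Bigl(1+\lambda r+\frac{\delta r^2}2+\frac{\delta^2r^3}{8\lambda}\Bigr)
e^{-\lambda r},\qquad\delta=\lambda^2-m_\pi^2 .
\]
This $V$ is the field of an exponential source and has the exact Yukawa tail.
All integrals are elementary. To two digits the stationary point is
$\gamma=1.5$, $\lambda=2.7$. There
\[
K=\frac{\delta^3}{8\lambda}\int_0^\infty rp\,e^{-\lambda r}dr=0.5078,\qquad
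C=\int_0^\infty\frac{p^2}{r^2}e^{-\gamma r}dr=0.03098 .
\]
The amplitudes obey $B=K/C$ and
$A^2C=B\gamma^{-5}[\frac34(\gamma^2+1)-\frac2{27}B]$, so $B=16.39$ and
$A^2=85.2$. With the measure $r^4dr$, the integrals of $UV$, $V^2$ and
$\frac34U^2$ are $28.1$, $37.3$ and $19.9$. With $r^6dr$ they are $129$, $444$
and $66$.

Eqs.~(\ref{FF}), (\ref{VMD}), (\ref{mu}) and (\ref{ax}) then give table 1. The
integrated left and right sides of (\ref{UV}) differ by $3\%$ in the first
equation and by $10\%$ in the second, which indicates the accuracy of the trial
functions.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l||c|c|c|}\hline
 & this estimate & ref.~\cite{AG} & empirical\\ \hline
$\Lambda_{NN\pi}$ [GeV] & 1.15 & 0.80 & \\ \hline
$\Lambda_{NN\rho}$, magnetic [GeV] & 0.82 & 0.87 & \\ \hline
$\langle r_M^2\rangle^{iv}$ [fm$^2$] & 0.74 & 0.70 &
 0.77(5) \cite{Hof}, 0.70 \cite{KLM}\\ \hline
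$\langle r_A^2\rangle$ [fm$^2$] & 0.55 & 0.55 & 0.46(16) \cite{Hill}\\ \hline
$(1+\kappa^{iv})/g_A$ & 3.5 & input & 3.69\\ \hline
$F_{NN\pi}(-m_\pi^2)-1$ & 1.5\% & 3.1\% & 1.2(7)\%\\ \hline
\end{tabular}
\caption{Variational estimate for eq.~(\ref{UV}) with $m_\rho=775$ MeV,
$m_{A_1}^2=2m_\rho^2$ and $M=939$ MeV. The entries for ref.~\cite{AG} follow
from its monopole scales. The magnetic radii of refs.~\cite{Hof,KLM} are
converted to the normalised isovector combination. The last line is the
Goldberger-Treiman discrepancy. Its empirical value uses
$g_{NN\pi}^2/4\pi=13.7(2)$ \cite{Hof}, $g_A=1.275$ and $f_\pi=92.3$ MeV.}
\end{center}
\end{table}

The two radii agree with the data about as well as those of ref.~\cite{AG},
although no baryon coupling has been used. The ratio $(1+\kappa^{iv})/g_A$,
which was input there, comes out within $6\%$. The $\pi NN$ vertex is harder,
and this brings the Goldberger-Treiman discrepancy into the empirical range.

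In summary, for static baryons with $\pi$ and magnetic $\rho$ loops the
selfconsistent regularisation needs no ansatz. A solution exists for all
positive couplings, and all regular solutions obey optimal bounds set by the
meson masses. The same equations determine $(1+\kappa^{iv})/g_A$.

The results have three limits. We have not proved uniqueness when the $\pi\pi$
and $\rho\rho$ loops are both present, and the bounds (\ref{band}) are too wide
to replace an actual solution. The numbers in table 1 need less input than the
dispersive analyses, but they are less precise. Finally, we make no prediction
for $G_E^n$, because the static limit does not distinguish $F_1^{iv}$ from
$G_E^{iv}$, and their difference is of the size of $G_E^n$ itself. Such a
prediction needs recoil and the $N\Delta$ mass difference.

\end{document}
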